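\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Fourier decay without stationary phase]{Fourier decay for two-dimensional generic surfaces without stationary phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the uniform bound $\lambda^{-1/2-1/k}$ for two-dimensional oscillatory integrals with an $A_{k-1}$ singularity. It consists of one integration by parts and one application of the Van der Corput lemma along the level curves of a partial derivative of the phase. Neither stationary phase with parameters nor the Morse lemma is used. As an application, we obtain the sharp Fourier decay of measures carried by generic surfaces in $\R^3$, with no reduction to normal forms.
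\end{abstract}

\maketitle

\section{Introduction and main results}

This note concerns the decay of
\begin{equation*}
\mu^\vee(x)=\int_\Sigma e^{ix\cdot\xi}\beta(\xi)\,d\sigma(\xi),\qquad x\in\R^3,
\end{equation*}
where $\Sigma\subset\R^3$ is a smooth surface with surface measure $d\sigma$ and $\beta$ is a compactly supported density. Each non-vanishing principal curvature contributes a factor $|x|^{-1/2}$; see Littman \cite{Li}. On a generic surface the Gaussian curvature may vanish, but the singularities of the Gauss map are folds and cusps in the sense of Whitney \cite{Wh}. The sharp rate for this class is $|x|^{-3/4}$.

This rate has long been known from singularity theory; see Duistermaat \cite{Du} and Varchenko \cite{Va}. Uniform bounds for far more general phases in two variables are due to Karpushkin \cite{Ka} and Ikromov--M\"uller \cite{IM}. We refer to Greenblatt \cite{Gr1,Gr2} for an approach by resolution of singularities and for weighted measures. Erd\H{o}s--Salmhofer \cite{ES} treated generic surfaces directly, with a logarithmic loss and a bound that degenerates in certain directions.

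The work closest to ours is that of Cuenin--Schippa \cite{CS}, who gave an elementary proof of the sharp bound and applied it to Strichartz estimates, resolvent estimates and scattering on the lattice. Our aim is to simplify the proof of their main estimate \cite[Theorem~1.1]{CS}.

Let $k\geq2$ be an integer and let $h$ be a smooth real function on $B(0,\varepsilon)\subset\R^2$ with
\begin{equation}\label{eq:h}
\begin{gathered}
h(u,v)=v^2\pm u^k+f(u,v),\\
f(u,v)=\mathcal{O}(|v|^3+|v|^2|u|+|u|^{k+1}),\qquad \|f\|_{C^{k+2}}\leq M.
\end{gathered}
\end{equation}
For a real phase $\Phi$ and an amplitude $\beta$ we write
\begin{equation*}
I_\Phi(\lambda)=\iint e^{i\lambda\Phi(u,v)}\beta(u,v)\,du\,dv.
\end{equation*}

\begin{theorem}\label{thm:main}
There is $\varepsilon_0=\varepsilon_0(k,M)>0$ with the following property. Let $0<\varepsilon\leq\varepsilon_0$, let $h$ satisfy \eqref{eq:h}, and let
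\begin{equation*}
\Phi(u,v)=\frac{x_1}{\lambda}u+\frac{x_2}{\lambda}v+h(u,v),\qquad \lambda\geq1,\quad |x_1|,|x_2|\leq10\varepsilon\lambda.
\end{equation*}
Then, for every $\beta\in C^2_c(B(0,\varepsilon))$,
\begin{equation}\label{eq:main}
|I_\Phi(\lambda)|\leq\|\beta\|_{C^2}\,\lambda^{-\frac12-\frac1k}.
\end{equation}
\end{theorem}

This contains \cite[Theorem~1.1]{CS}. There $k\in\{2,3,4\}$, the constant depends on $\supp\beta$ and on $\|\beta\|_{C^N}$ for an unspecified $N$, and it is assumed that $|\partial^\alpha f|\leq C_\alpha\min(\varepsilon^{3-|\alpha|},1)$, which implies the last condition in \eqref{eq:h}. The exponent is optimal, as one sees by taking $\Phi=v^2\pm u^k$ and a product amplitude.

The usual proofs first solve $\Phi_v=0$ for $v$ and follow this critical point as $u$, $x$ and $\lambda$ vary. One then either straightens the phase around it by the Morse lemma with parameters or, as in \cite{CS}, applies stationary phase with parameters \cite[Corollary~1.1.3]{So}. The latter identifies the oscillation of the $v$-integral and bounds the $u$-derivatives of what remains. Only then can the Van der Corput lemma be applied in $u$.

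We dispense with this step by reversing the order of integration. One integration by parts in $v$ inserts weights of size $(1+\lambda\Phi_v^2)^{-1}$ that depend only on $\Phi_v$. They are constant on the level curves of $\Phi_v$, so they do not interfere with the Van der Corput lemma on these curves, which gains $\lambda^{-1/k}$. The other factor is the elementary integral
\begin{equation}\label{eq:arctan}
\int_\R\frac{dw}{1+\lambda w^2}=\pi\lambda^{-\frac12}.
\end{equation}
No moving critical point, cutoff or symbol estimate occurs. The only other tool is the classical Van der Corput lemma, whose short proof we include.

The hypothesis needed for this argument can be read off from the definition of folds and cusps. Hence the passage to surfaces does not require the normal forms of \cite[Section~2]{CS}. Let $\mathcal{C}$ be the class of smooth surfaces whose Gauss map has no other singularities (see Definition~\ref{def:C}).

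\begin{theorem}\label{thm:surface}
Let $\Sigma\in\mathcal{C}$ and $\beta\in C_c^2(\Sigma)$. Then
\begin{equation}\label{eq:surface}
|\mu^\vee(x)|\leq C\|\beta\|_{C^2}(1+|x|)^{-\frac34},\qquad x\in\R^3,
\end{equation}
where $C$ depends only on $\Sigma$ and $\supp\beta$. If $\supp\beta$ contains no cusp, then $\frac34$ can be replaced by $\frac56$.
\end{theorem}

The individual ingredients are known. Our integration by parts is the one-variable form of a standard device, used with the full gradient by Bahouri--Chemin--Danchin \cite[Chapter~8]{BCD}. For non-degenerate phases, Alazard--Burq--Zuily \cite{ABZ} avoid locating critical points by taking $\nabla\Phi$ as the variable of integration. The coordinates $(u,\Phi_v)$ are Whitney's coordinates \cite{Wh} for the map $\nabla\Phi$, and conditions on iterates of the associated vector field are familiar for oscillatory integral operators; see Greenleaf--Seeger \cite{GS}. In \cite{ABZ,BCD} absolute values are taken after the integrations by parts. What we add is the observation that the oscillation along the level curves of $\Phi_v$ survives this step and supplies exactly the missing decay.

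\section{Preliminaries}\label{sec:prelim}

In this section we introduce the coordinates used in the proof and express the fold and cusp conditions in them.

Let $\Phi$ be smooth and real on an open disc $B$, with $\Phi_{vv}\neq0$. The map
\begin{equation*}
(u,v)\mapsto(u,w),\qquad w=\Phi_v(u,v),
\end{equation*}
has Jacobian $\Phi_{vv}$, and it is injective because $\Phi_v$ is strictly monotone on each vertical chord of $B$. Thus $(u,w)$ are coordinates on all of $B$. Differentiation in $u$ at fixed $w$ is the vector field
\begin{equation}\label{eq:X}
X=\partial_u-\frac{\Phi_{uv}}{\Phi_{vv}}\,\partial_v,
\end{equation}
since $Xu=1$ and $Xw=0$. A function $h$ with $h_{vv}\neq0$ and its linear perturbations $\Phi=h+s_1u+s_2v$ all have the same field $X$, and
\begin{equation}\label{eq:linear}
X^k\Phi=X^kh+s_2X^kv\qquad(k\geq2).
\end{equation}
Here $X^kh$ and $X^kv$ are universal polynomials in $1/h_{vv}$ and the derivatives of $h$ of order at most $k+1$.

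The rest of this section is needed only for Theorem~\ref{thm:surface}.

\begin{definition}[cf.\ \cite{Wh,CS}]\label{def:C}
Let $N$ be the Gauss map of $\Sigma$ near a point $\xi$. The point is \emph{regular} if $dN_\xi$ is invertible. Suppose instead that $dN_\xi$ has rank one and $d(\det dN)_\xi\neq0$. Then $\Gamma=\{\det dN=0\}$ is a smooth curve near $\xi$; let $V$ be a nowhere vanishing tangent field of $\Gamma$. The point $\xi$ is a \emph{fold} if $dN(V)\neq0$ at $\xi$, and a \emph{cusp} if $dN(V)$, as a function on $\Gamma$, has a simple zero at $\xi$. We write $\Sigma\in\mathcal{C}$ if every point of $\Sigma$ is of one of these three types.
\end{definition}

\begin{lemma}\label{lem:geometry}
Let $\Sigma$ be the graph of a smooth function $h$ with $h(0)=0$, $\nabla h(0)=0$ and $h_{vv}(0)\neq0$. If the origin is a regular point, a fold or a cusp, then $X^kh(0)\neq0$ for $k=2$, $3$ or $4$, respectively.
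\end{lemma}

\begin{proof}
Use the coordinates $(u,w)$ with $w=h_v$, and write $h_u=g(u,w)$. On the curve $w=0$ we have $Xh=g$ by \eqref{eq:X}, so $X^kh(0)=\partial_u^{k-1}g(0)$.

The Gauss map is $\nabla h$ followed by a diffeomorphism of $\R^2$ onto a hemisphere, and the three types are invariant under diffeomorphisms of source and target. We may therefore replace $N$ by $G(u,w)=(g(u,w),w)$. Since $\det dG=g_u$, the regular case follows. In the other cases $\Gamma=\{g_u=0\}$, we can take $V=(g_{uw},-g_{uu})$, and
\begin{equation*}
dG(V)=-g_{uu}\,(g_w,1)\quad\text{on }\Gamma.
\end{equation*}
At a fold this gives $g_{uu}(0)\neq0$. At a cusp it gives $g_{uu}(0)=0$ and $0\neq(Vg_{uu})(0)=g_{uw}(0)g_{uuu}(0)$.
\end{proof}

\section{Proof of the oscillatory integral estimate}

We first recall the Van der Corput lemma and its classical proof (see \cite[Chapter~VIII]{St}).

\begin{lemma}\label{lem:vdc}
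Let $k\geq2$ and let $\phi$ be smooth and real on an open set $U\subset\R$, with $|\phi^{(k)}|\geq\Lambda>0$. Then, for $a\in C^1_c(U)$,
\begin{equation*}
\Big|\int_U e^{i\phi}a\,du\Big|\leq3^k\Lambda^{-\frac1k}\int_U|a'|\,du.
\end{equation*}
\end{lemma}

\begin{proof}
After integrating by parts against a primitive of $e^{i\phi}$ on each component of $U$, it suffices to show $|\int_Je^{i\phi}|\leq3^k\Lambda^{-1/k}$ for compact intervals $J\subset U$. This bound holds for $k=1$ if $\phi'$ is monotone, because then $|\int_J e^{i\phi}|\leq2/\Lambda+\int_J|(1/\phi')'|\leq3/\Lambda$. For $k\geq2$, the function $\phi^{(k-1)}$ is monotone on $J$, and $|\phi^{(k-1)}|\geq\Lambda^{(k-1)/k}$ outside an interval of length at most $2\Lambda^{-1/k}$. Applying the case $k-1$ to the at most two remaining intervals gives the bound $(2+2\cdot3^{k-1})\Lambda^{-1/k}\leq3^k\Lambda^{-1/k}$.
\end{proof}

The next proposition is the whole two-dimensional argument.

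\begin{proposition}\label{prop:key}
Let $k\geq2$ and $A\geq1$. Let $\Phi$ be smooth and real on an open disc $B$ of radius $r$, and suppose that on $B$
\begin{equation}\label{eq:hyp}
\|\Phi_v\|_{C^2}\leq A,\qquad|\Phi_{vv}|\geq A^{-1},\qquad|X^k\Phi|\geq A^{-1}.
\end{equation}
Then, for $\lambda>0$ and $\beta\in C^2_c(B)$,
\begin{equation*}
|I_\Phi(\lambda)|\leq C(k,A)\,r\,\|\beta\|_{C^2}\,\lambda^{-\frac12-\frac1k}.
\end{equation*}
\end{proposition}

\begin{proof}
By complex conjugation we may assume $\Phi_{vv}>0$. Put
\begin{equation*}
w=\Phi_v,\qquad p(w)=\frac1{1+\lambda w^2},\qquad q(w)=\frac{w}{1+\lambda w^2}.
\end{equation*}
Since $p+\lambda wq=1$, we have
\begin{equation*}
e^{i\lambda\Phi}=p(w)\,e^{i\lambda\Phi}-iq(w)\,\partial_ve^{i\lambda\Phi}.
\end{equation*}
Insert this into $I_\Phi(\lambda)$, integrate the second term by parts in $v$, and pass to the coordinates $(u,w)$. The result is
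\begin{equation*}
I_\Phi(\lambda)=\iint e^{i\lambda\Phi}a\,du\,dw,\qquad
a=p(w)\frac{\beta}{\Phi_{vv}}+iq(w)\frac{\beta_v}{\Phi_{vv}}+iq'(w)\beta.
\end{equation*}
The field $X$ annihilates $p(w)$, $q(w)$ and $q'(w)$. Moreover $|q|=|w|p\leq Ap$ on $B$, and $|q'|=|1-\lambda w^2|\,p^2\leq p$. Hence
\begin{equation*}
|Xa|\leq C(A)\|\beta\|_{C^2}\,p(w).
\end{equation*}
For fixed $w$, the variable $u$ ranges over an open set of measure at most $2r$, in which $a$ is $C^1$ and compactly supported, and $d/du=X$. Lemma~\ref{lem:vdc} with $\Lambda=\lambda/A$ therefore gives
\begin{equation*}
\Big|\int e^{i\lambda\Phi}a\,du\Big|\leq C(k,A)\,r\,\|\beta\|_{C^2}\,\frac{\lambda^{-1/k}}{1+\lambda w^2}.
\end{equation*}
Now integrate in $w$ and use \eqref{eq:arctan}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We only have to check \eqref{eq:hyp}. By \eqref{eq:h}, $\nabla h(0)=0$ and $h_{vv}(0)=2$, so $\Phi_{vv}=h_{vv}\geq1$ on $B(0,\varepsilon)$ if $\varepsilon_0$ is small.

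By the definition of $X$ we have $X^kh(0)=b^{(k)}(0)$, where $b(u)$ is the value of $h$ on the level curve $h_v=0$ through the origin. Convexity in $v$ gives
\begin{equation*}
b(u)\leq h(u,0)=\pm u^k+\mathcal{O}(|u|^{k+1}).
\end{equation*}
Conversely, $h(u,v)\geq\pm u^k-C|u|^{k+1}$ near the origin, because $v^2$ absorbs the error $\mathcal{O}(|v|^3+|v|^2|u|)$ there. Thus $b(u)=\pm u^k+\mathcal{O}(|u|^{k+1})$ as $u\to0$, and $X^kh(0)=\pm k!$.

The functions $X^kh$ and $X^kv$ are bounded in $C^1$ in terms of $k$ and $M$. By \eqref{eq:linear} with $|s_2|\leq10\varepsilon$,
\begin{equation*}
|X^k\Phi\mp k!|\leq C(k,M)\,\varepsilon\quad\text{on }B(0,\varepsilon).
\end{equation*}
So \eqref{eq:hyp} holds with $A=A(k,M)$ if $\varepsilon_0$ is small. Proposition~\ref{prop:key} yields \eqref{eq:main} once also $C(k,A)\varepsilon_0\leq1$.
\end{proof}

\begin{remark}\label{rem:stability}
The conditions \eqref{eq:hyp} involve only derivatives of order at most $k+1$. If they hold for a phase that is smooth on $\overline B$, then they hold with $2A$ for all smooth phases sufficiently close to it in $C^{k+1}$. The estimate is therefore stable under arbitrary small perturbations, linear or not.
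\end{remark}

\section{Applications}

We now deduce the Fourier decay, first for one surface and then uniformly for a family of level sets. These are the oscillatory integral bounds on which the applications in \cite[Section~4]{CS} rest; we do not revisit those applications here.

\subsection{Generic surfaces}

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
Fix a point of $\supp\beta$, and let $k=2,3,4$ according as it is regular, a fold or a cusp. At least one principal curvature is non-zero there. After a rigid motion, the point is the origin and $\Sigma$ is locally the graph of a function $h$ as in Lemma~\ref{lem:geometry}. By that lemma, \eqref{eq:linear} and continuity, there are $A\geq1$, $\eta\in(0,1)$ and a disc $B$ centred at the origin such that \eqref{eq:hyp} holds for all $\Phi=h+s_1u+s_2v$ with $|s|\leq\eta$. Shrink $B$ so that $h$ is smooth on $\overline B$ and $\sup_B|\nabla h|<\eta/2$.

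Finitely many such patches cover $\supp\beta$. By a partition of unity, it suffices to show that
\begin{equation}\label{eq:patch}
\Big|\iint e^{i\phi}\tilde\beta\,du\,dv\Big|\lesssim\|\tilde\beta\|_{C^2}\,|x|^{-\frac12-\frac1k},\qquad\phi=x_1u+x_2v+x_3h,
\end{equation}
for $\tilde\beta\in C_c^2(B)$ and $|x|\geq1$. Write $x'=(x_1,x_2)$.

If $|x'|\leq\eta|x_3|$, then $\phi=\pm\lambda\Phi$ with $\lambda=|x_3|\geq|x|/2$ and $s=x'/x_3$. Thus \eqref{eq:patch} follows from Proposition~\ref{prop:key}.

If $|x'|>\eta|x_3|$, let $D$ be the derivative in the direction $x'/|x'|$. Then $D\phi\geq|x'|/2\geq\eta|x|/4$ and $|D^2\phi|\lesssim|x|$. One integration by parts bounds the left side of \eqref{eq:patch} by
\begin{equation*}
\iint\Big|D\Big(\frac{\tilde\beta}{D\phi}\Big)\Big|\,du\,dv\lesssim\|\tilde\beta\|_{C^1}|x|^{-1}.\qedhere
\end{equation*}
\end{proof}

\subsection{Families of level sets}

Let $P\in C^\infty(\R^3;\R)$, $\Sigma_t=\{P=t\}$ and $\beta\in C^2_c(\R^3)$. Suppose that $\nabla P\neq0$ on $\Sigma_0$ and that $\Sigma_0\in\mathcal{C}$. Then \eqref{eq:surface} holds for $\Sigma_t$ with a constant independent of $t$, provided $|t|$ is small.

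Indeed, choose the partition of unity above on a neighbourhood of $\Sigma_0\cap\supp\beta$ in $\R^3$, with sufficiently small supports. For small $|t|$ this neighbourhood contains $\Sigma_t\cap\supp\beta$. By the implicit function theorem, each piece of $\Sigma_t$ is the graph of a function $h_t$ over the same disc, and $h_t\to h$ in $C^5$ as $t\to0$. By Remark~\ref{rem:stability}, the proof of \eqref{eq:patch} applies to $h_t$ with the same $\eta$ and with $2A$ in place of $A$.

\end{document}
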